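# Edge asymptotics of skew Young diagrams via Gaussian specializations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betea, Bouttier, Nejjar and Vuletić found the edge limit laws of Plancherel-type and geometric measures on skew Young diagrams with two free boundaries. We give a short and complete proof of their theorems, for all boundary labels. Each measure is written as a Gaussian average of ordinary Schur measures, and the limit is taken one moment at a time. The pfaffian structure of the limit then comes from Schur's classical identity. We also correct one term in one of the limiting kernels.

## 1. Introduction and main results

**Background.** The first row of a poissonized Plancherel partition has Tracy–Widom GUE fluctuations [1], and so does its analogue in geometric corner growth [12]. With one free boundary the GOE and GSE laws appear instead [2, 3]. Betea, Bouttier, Nejjar and Vuletić [6] considered skew diagrams with two free boundaries and found two new families of limit laws.

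Their proof is given as a sketch. The point process is not pfaffian, so they shift it by an independent theta-distributed integer. The shifted process is pfaffian by an extension of [5, Theorem 2.5], which rests on a Wick theorem for extended free boundary states. Its elliptic kernel is analyzed by steepest descent, and the shift is then removed. The same scheme treats the periodic case in [4], and related shifted kernels are analyzed in [10, 11]. We know of no other proof.

In this note we take the limit first and look for the pfaffian afterwards. A free boundary acts as a Gaussian random specialization, so the correlation functions are integrals of explicit products. By Bonferroni's inequalities it suffices to find the limit of each correlation function separately, and dominated convergence does this. We need no shift, no elliptic identity and no Wick theorem. Before the limit, we need no estimate that is uniform in the number of points.

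Several ingredients are borrowed. The Gaussian form of Littlewood's identities is the large-rank limit, through [8], of the group averages in [2]. Gaussian averages of Schur functions are also used in [14]. Multiple contour integrals for unshifted correlation functions were obtained by other means in [7, Corollary 2.8] and [5, Section 3]. Our pfaffian expansions, including the extra site used for odd sizes, are in the tradition of [16, 17].

**Outline.** We state the theorems below, give the Gaussian representation in Section 2, and define the limit laws in Section 3. The proof is completed in Section 4.

**Main results.** Let $f^{\lambda/\mu}$ count the standard tableaux of shape $\lambda/\mu$, and let $\tilde f^{n,\lambda/\mu}$ count the semistandard ones with entries at most $n$. Give a skew shape one of the weights

$$\mathsf w(\lambda/\mu)=\frac{\epsilon^{|\lambda/\mu|}f^{\lambda/\mu}}{|\lambda/\mu|!}\quad\text{(Plancherel)},\qquad \mathsf w(\lambda/\mu)=q^{|\lambda/\mu|}\tilde f^{n,\lambda/\mu}\quad\text{(geometric)}.$$

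Put $\Delta_i(\mu)=a_i^{oc(\mu)}b_i^{or(\mu)}$, where $oc$ and $or$ count odd columns and odd rows. The *upwards* ($k=1$) and *up-down* ($k=2$) measures are

$$\mathbb M^1(\mu,\lambda)\propto\Delta_1(\mu)\Delta_2(\lambda)\,u^{|\mu|}\,\mathsf w(\lambda/\mu),$$

$$\mathbb M^2(\mu,\lambda,\nu)\propto\Delta_1(\mu)\Delta_2(\nu)\,u^{|\mu|+|\nu|}\,\mathsf w(\lambda/\mu)\,\mathsf w(\lambda/\nu).$$

Fix $\eta>0$ and $\alpha_i,\beta_i\ge0$ with $\alpha_i\beta_i=0$ for $i=1,2$. For a large parameter $M$, set

$$\delta=M^{-1/3},\qquad u=e^{-\eta\delta},\qquad a_i=e^{-\alpha_i\delta},\qquad b_i=e^{-\beta_i\delta}.$$

The labels $aa$, $ab$, $bb$ and $-$ of [6] are the cases where the nonzero parameters are $(\alpha_1,\alpha_2)$, $(\alpha_1,\beta_2)$, $(\beta_1,\beta_2)$ and none, respectively.

**Theorem 1.1.** *Take the Plancherel weight with $\epsilon=M(1-u^2)$. For $k=1,2$ and $s\in\mathbb R$,*

$$\lim_{M\to\infty}\mathbb M^k\left(\frac{\lambda_1-2M}{M^{1/3}}\le s+\frac1{k\eta}\log\frac{M^{1/3}}{k\eta}\right)=F^{k;\alpha_1,\alpha_2;\eta}(s).$$

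**Theorem 1.2.** *Take the geometric weight with $M=n$ and $q=1-u^2$, and let $\chi=2q\sum_{\ell\ge0}u^{2\ell}/(1-u^{2\ell}q)$. For $k=1,2$ and $s\in\mathbb R$,*

$$\lim_{n\to\infty}\mathbb M^k\left(\frac{\lambda_1-\chi n}{n^{1/3}}\le s+\frac1{k\eta}\log\frac{n^{1/3}}{k\eta}\right)=F^{k;\alpha_1,\alpha_2;\eta}(s).$$

These are Theorems 1.1 and 1.2 of [6], with one correction. The term $-\operatorname{sgn}(x-y)$ printed there in the kernel for $k=1$ must be $-\operatorname{sgn}(x-y)e^{-\alpha_2|x-y|}$. This matters only for the upwards measures with label $aa$, where the printed statement is false (Remark 3.2). In all other cases our limit laws are exactly the printed ones.

We prove both theorems together. In the Plancherel case we put $\chi=2$ and $q=0$. Throughout, $T=2k\eta$, and $M$ is large enough that $q\le u$.

## 2. A Gaussian interpretation

We use the notation of [13]. A specialization $X$ is a choice of values $p_j(X)$ for the power sums. We write

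$$H(X;z)=\sum_{j\ge0}h_j(X)z^j=\exp\sum_{j\ge1}\frac{p_j(X)z^j}{j},\qquad H(X;Y)=\sum_\lambda s_\lambda(X)s_\lambda(Y)=\exp\sum_{j\ge1}\frac{p_j(X)p_j(Y)}{j}.$$

The last equality is Cauchy's identity.

We have $\mathsf w(\lambda/\mu)=s_{\lambda/\mu}(\rho)$, with $p_j(\rho)=\epsilon\mathbf 1_{j=1}$ in the Plancherel case and $p_j(\rho)=nq^j$ in the geometric case. Set $(v,\rho')=(1,0)$ if $k=1$ and $(v,\rho')=(u,\rho)$ if $k=2$. Put $Q=(uv)^2=e^{-T\delta}$. The law of $\lambda$ is then $\mathbb P(\lambda)=W_1(\lambda)W_2(\lambda)/Z$, where

$$W_1(\lambda)=\sum_\mu\Delta_1(\mu)u^{|\mu|}s_{\lambda/\mu}(\rho),\qquad W_2(\lambda)=\sum_\nu\Delta_2(\nu)v^{|\nu|}s_{\lambda/\nu}(\rho').$$

Let $\xi_j,\xi_j'$ be independent standard Gaussians, and put $c_j^{(i)}=a_i^j+(-1)^j-(-b_i)^j-\mathbf 1_{j\text{ even}}$. Define random specializations by

$$p_j(X)=p_j(\rho)+u^j\big(c_j^{(1)}+\sqrt j\,\xi_j\big),\qquad p_j(Y)=p_j(\rho')+v^j\big(c_j^{(2)}+\sqrt j\,\xi_j'\big).$$

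**Lemma 2.1.** *We have $W_1(\lambda)=\mathbb E\,s_\lambda(X)$ and $W_2(\lambda)=\mathbb E\,s_\lambda(Y)$.*

*Proof.* Since $a_1=1$ or $b_1=1$, Littlewood's identities [13, I.5, Examples 7 and 8] give

$$\sum_\mu\Delta_1(\mu)s_\mu(t_1,t_2,\dots)=\prod_i\frac{1+b_1t_i}{(1+t_i)(1-a_1t_i)}\prod_{i<j}\frac1{1-t_it_j}=\exp\sum_j\Big(\frac{p_j^2}{2j}+\frac{c^{(1)}_jp_j}{j}\Big).$$

Degree by degree, the right side equals $\mathbb E\exp\sum_jp_j\,p_j(\Xi)/j$, where $p_j(\Xi)=c_j^{(1)}+\sqrt j\,\xi_j$. By Cauchy's identity, $\Delta_1(\mu)=\mathbb E\,s_\mu(\Xi)$. Multiply by $u^{|\mu|}s_{\lambda/\mu}(\rho)$ and sum over $\mu$. The proof for $W_2$ is the same. ∎

For $v<t<1/u$, the Cauchy–Schwarz inequality and Cauchy's identity give

$$\sum_\lambda|s_\lambda(X)s_\lambda(Y)|\le\exp\sum_j\frac{t^{2j}|p_j(X)|^2+t^{-2j}|p_j(Y)|^2}{2j}.\tag{2.1}$$

The coefficients of $\xi_j^2/2$ and $\xi_j'^2/2$ in the exponent are $(tu)^{2j}$ and $(v/t)^{2j}$. Hence the right side lies in $L^p$ for some $p>1$. This remains true if $p_j(X)$ is changed by a deterministic $O(R^{-j})$ with $R>t$. Moreover $\exp\sum_j\theta_j(|\xi_j|+|\xi'_j|)$ has all moments whenever $\theta_j$ decays geometrically. These facts justify every exchange of $\mathbb E$ with a sum or an integral below.

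In particular $Z=\mathbb E\,H(X;Y)$. Define the tilted expectation and the random function

$$\widetilde{\mathbb E}[\,\cdot\,]=\frac1Z\mathbb E[H(X;Y)\,\cdot\,],\qquad\Phi(z)=\log\frac{H(X;z)}{H(Y;1/z)}=\sum_j\frac{p_j(X)z^j-p_j(Y)z^{-j}}{j}\quad(v<|z|<1/u).$$

Fix $\tau\in(0,\eta)$. Take signs $\sigma\in\{\pm1\}^m$, all equal to $+1$ if $k=1$, and sites $y\in\mathbb Z^m$. All our formulas will be expressed through

$$I_\sigma(y)=\widetilde{\mathbb E}\oint\prod_{i<j}(z_i-z_j)^{\sigma_i\sigma_j}\prod_{i=1}^m\big(e^{\Phi(z_i)}z_i^{-y_i}\big)^{\sigma_i}\frac{\mathrm dz_i}{2\pi\mathrm iz_i},\qquad|z_i|=e^{\sigma_i\tau\delta}.$$

Write $(x)_\infty=\prod_{l\ge0}(1-xQ^l)$, with several arguments denoting a product. Set

$$\pi_j=\frac{p_j(\rho)}{1-u^{2j}},\qquad U(z)=\exp\sum_j\frac{\pi_j}{j}(z^j-z^{-j}),$$

$$g_{a,a'}(z)=\frac{(auv^2/z,\ a'v/z)_\infty}{(auz,\ a'u^2vz)_\infty},\qquad g=g_{a_1,a_2}\,\frac{g_{-1,-1}}{g_{-b_1,-b_2}}.$$

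**Lemma 2.2.** *We have*

$$I_\sigma(y)=\oint\prod_{i<j}P(z_i,z_j)^{\sigma_i\sigma_j}\prod_iG_{\sigma_i}(z_i)z_i^{-\sigma_iy_i}\frac{\mathrm dz_i}{2\pi\mathrm iz_i},$$

*where*

$$P(z,w)=(z-w)\frac{(Qz/w,\ Qw/z)_\infty}{(u^2zw,\ v^2/(zw))_\infty},\qquad G_+=Ug\,\frac{(Q)_\infty}{(v^2/z^2)_\infty},\qquad G_-=\frac1{Ug}\,\frac{(Q)_\infty}{(u^2z^2)_\infty}.$$

*Proof.* The tilt multiplies the density of the pair $(p_j(X),p_j(Y))$ by $e^{p_j(X)p_j(Y)/j}$. So the pairs stay independent and Gaussian. If $(X_j,Y_j)$ is the untilted mean, completing the square gives the new mean and covariance

$$\frac1{1-Q^j}\begin{pmatrix}X_j+u^{2j}Y_j\\Y_j+v^{2j}X_j\end{pmatrix},\qquad\frac j{1-Q^j}\begin{pmatrix}u^{2j}&Q^j\\Q^j&v^{2j}\end{pmatrix}.$$

Using $\log(x)_\infty=-\sum_jx^j/(j(1-Q^j))$, we obtain for the bilinear covariance and the mean

$$e^{\operatorname{Cov}(\Phi(z),\Phi(w))}=\frac{P(z,w)}{z-w},\qquad e^{\widetilde{\mathbb E}\Phi(z)}=U(z)\,g(z)\,\frac{(u^2z^2)_\infty^{1/2}}{(v^2/z^2)_\infty^{1/2}}.$$

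In the mean, $\rho$ and $\rho'$ produce $U$, the first three terms of $c_j^{(i)}$ produce $g$, and the term $-\mathbf 1_{j\text{ even}}$ produces the last factor. Now apply $\widetilde{\mathbb E}e^L=e^{\widetilde{\mathbb E}L+\frac12\operatorname{Var}L}$ to $L=\sum_i\sigma_i\Phi(z_i)$. ∎

## 3. Definition of distribution functions

We write the kernels of [6, Section 3] in a form that covers both values of $k$. Put

$$S(\zeta,\omega)=\frac{\sin\frac{\pi(\zeta-\omega)}T}{\sin\frac{\pi(2\eta-\zeta-\omega)}T},\qquad\gamma(\zeta)=\frac{\Gamma\big(\frac{\alpha_1+\eta-\zeta}T\big)\,\Gamma\big(\frac{\alpha_2+(k+1)\eta-\zeta}T\big)}{\Gamma\big(\frac{\alpha_1+(2k-1)\eta+\zeta}T\big)\,\Gamma\big(\frac{\alpha_2+(k-1)\eta+\zeta}T\big)},$$

$$e_+(\zeta)=\Gamma\Big(1-\frac1k+\frac\zeta{k\eta}\Big)\gamma(\zeta)e^{\zeta^3/3},\qquad e_-(\zeta)=\Gamma\Big(\frac1k-\frac\zeta{k\eta}\Big)\gamma(\zeta)^{-1}e^{-\zeta^3/3}.$$

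The denominator of $S$ is $\sin\frac{\pi(\zeta+\omega)}{2\eta}$ for $k=1$ and $\cos\frac{\pi(\zeta+\omega)}{4\eta}$ for $k=2$. The function $\gamma$ is the $\gamma^{(k)}$ of [6].

For $x\in\mathbb R$, let $\mathsf m_x^\pm$ be the complex measure $e_\pm(\zeta)e^{\mp x\zeta}\,\mathrm d\zeta/2\pi\mathrm i$ on the upward line $\pm\tau+\mathrm i\mathbb R$. Define the antisymmetric pairing

$$\langle\mathsf m,\mathsf m'\rangle=\iint S(\zeta,\omega)\,\mathsf m(\mathrm d\zeta)\,\mathsf m'(\mathrm d\omega),$$

with $S$ replaced by $1/S$ when the two measures lie on opposite sides of the imaginary axis. The factors $e^{\pm\zeta^3/3}$ have Gaussian decay on these lines, and the other factors grow at most exponentially. So the integrals converge, and the lines may be moved by Cauchy's theorem.

For $\alpha_1,\alpha_2>0$, take $\tau<\frac16\min(\eta,\alpha_1,\alpha_2)$ and put $\mathcal E(x,y)=\operatorname{sgn}(x-y)e^{-\alpha_2|x-y|}$. The kernel is

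$$\begin{aligned}A_{11}(x,y)&=T^{1-k}\langle\mathsf m_x^+,\mathsf m_y^+\rangle,\\A_{12}(x,y)&=-A_{21}(y,x)=T^{-1}\langle\mathsf m_x^+,\mathsf m_y^-\rangle,\\A_{22}(x,y)&=T^{k-3}\langle\mathsf m_x^-,\mathsf m_y^-\rangle-\mathbf 1_{k=1}\,\mathcal E(x,y).\end{aligned}\tag{3.1}$$

With $s'=s+\frac{\log2}{k\eta}$, the limit law is the Fredholm pfaffian $\operatorname{pf}(J-A)_{L^2(s',\infty)}$, that is,

$$F^{k;\alpha_1,\alpha_2;\eta}(s)=\sum_{r\ge0}(-1)^r\mathcal F_r,\qquad\mathcal F_r=\frac1{r!}\int_{(s',\infty)^r}\operatorname{pf}[A(x_i,x_j)]_{i,j=1}^r\,\mathrm dx.\tag{3.2}$$

As in [6], the cases where some $\alpha_i$ vanishes are defined as limits. The laws $F^{k;\alpha_1,0;\eta}$ and $F^{k;0,0;\eta}$ are denoted there by $F^{k;\alpha_1,-;\eta}$ and $F^{k;\eta}$. The next lemma computes these limits. We write $\mathsf D_a$ for the unit mass at $a$, and set $S(0,0)=0$.

**Lemma 3.1.** *The series (3.2) converges absolutely and extends continuously to $\alpha_1,\alpha_2\ge0$. The extension is again (3.2), with the following kernel.*

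* *For $k=2$, the kernel is (3.1) with any $\tau\in(0,\eta)$.*
* *For $k=1$ and any $\tau\in(0,\eta)\setminus\{\alpha_2\}$, the kernel is*

$$A_{ij}(x,y)=\langle\mathsf m_x^i,\mathsf m_y^j\rangle-\mathbf 1_{i=j=2}\,\mathcal E(x,y),\tag{3.3}$$

*where $\mathsf m_x^1=\mathsf m_x^+$ and*

$$\mathsf m_x^2=\frac{2\zeta}{\alpha_2^2-\zeta^2}\,\mathsf m_x^++\mathbf 1_{\alpha_2<\tau}\,\frac{\Gamma\big(\frac12+\frac{\alpha_1-\alpha_2}{2\eta}\big)}{\Gamma\big(\frac12+\frac{\alpha_1+\alpha_2}{2\eta}\big)}\,e^{\alpha_2^3/3-\alpha_2x}\,\mathsf D_{\alpha_2}.$$

*Proof.* For $k=2$, no pole is met as $\tau$ varies in $(0,\eta)$.

For $k=1$, the relation $\Gamma(1+c)=c\Gamma(c)$ gives $\gamma(\zeta)\gamma(-\zeta)=(\alpha_2^2-\zeta^2)/T^2$. Therefore

$$e_-(-\zeta)=T\,\frac{2\zeta}{\alpha_2^2-\zeta^2}\,e_+(\zeta).$$

Also $1/S(\zeta,-\omega)=S(-\zeta,-\omega)=S(\zeta,\omega)$. Reflecting the left lines in (3.1) thus gives (3.3) for small $\tau$. As $\tau$ increases to $\eta$, the only pole met is $\zeta=\alpha_2$. Its residue contributes a mass $e_+(\alpha_2)e^{-\alpha_2x}$, which is the stated atom.

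In both cases, for fixed $\tau$, the kernel is now continuous in $(\alpha_1,\alpha_2)$ up to the boundary. For $x,y$ bounded below, and locally uniformly in the parameters,

$$|A_{11}(x,y)|\le Ce^{-\tau(x+y)},\qquad|A_{12}(x,y)|\le Ce^{-\tau x},\qquad|A_{22}(x,y)|\le C.$$

Hadamard's inequality gives

$$\big|\operatorname{pf}[A(x_i,x_j)]_{i,j=1}^r\big|\le(2r)^{r/2}C^re^{-\tau(x_1+\dots+x_r)}.\tag{3.4}$$

Dominated convergence finishes the proof. ∎

**Remark 3.2.** Let $k=1$, and let $\widehat F$ be defined with $\operatorname{sgn}(x-y)$ in place of $\mathcal E(x,y)$, as printed in [6]. The proof above shows that $\widehat F$ and $F$ have the same limit as $\alpha_2\to0$.

For $\alpha_1,\alpha_2>0$, however, they differ. Choose $\tau\in(2\eta/3,\eta)\setminus\{\alpha_2\}$ and let $s\to\infty$. The terms $r\le1$ of the two series agree, and by (3.4) the terms $r\ge3$ total $O(e^{-3\tau s})$. The terms $r=2$ differ by

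$$\iint_{x>y>s'}A_{11}(x,y)\big(1-e^{-\alpha_2(x-y)}\big)\,\mathrm dx\,\mathrm dy=\iint\frac{\alpha_2\,e_+(\zeta)e_+(\omega)S(\zeta,\omega)\,e^{-s'(\zeta+\omega)}}{\zeta(\zeta+\alpha_2)(\zeta+\omega)}\,\frac{\mathrm d\zeta\,\mathrm d\omega}{(2\pi\mathrm i)^2}.$$

Move $\zeta$ to the line $\zeta=\eta+\mathrm it$, and move $\omega$ just past the pole $\omega=\bar\zeta$ of $S$. This gives $\widehat F(s)-F(s)\sim ce^{-2\eta s'}$, where

$$c=\frac{\alpha_2(2\eta+\alpha_2)}{2\pi^2}\int_{\mathbb R}\frac{t\sinh(\pi t/\eta)\,|e_+(\zeta)|^2}{|\zeta(\zeta+\alpha_2)|^2}\,\mathrm dt>0.$$

So Theorems 1.1 and 1.2 cannot also hold with $\widehat F$.

## 4. Proof

Rescale a site $y\in\mathbb Z$ as

$$\hat y=\delta(y-\chi M)+\frac1{k\eta}\log(1-Q).$$

From now on, constants $C$ may depend on the number of variables but not on $M$.

**The scaling limit.** Put $\delta_k=\delta(1-Q)^{(1-k)/2}$, so that $\delta_1=\delta$ and $\delta_2^2\sim\delta/T$.

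**Proposition 4.1.** *For large $M$ and all $y\in\mathbb Z^m$,*

$$|I_\sigma(y)|\le C\delta_k^m\,e^{-\tau(\hat y_1+\dots+\hat y_m)}.$$

*If $\hat y_i\to\bar y_i$ and $m$ is even, then*

$$\delta_k^{-m}I_\sigma(y)\to\operatorname{pf}\big[\langle\mathsf m^{\sigma_i}_{\bar y_i},\mathsf m^{\sigma_j}_{\bar y_j}\rangle\big]_{i,j=1}^m.$$

*If $k=1$ and $m$ is odd, the same holds with $\mathsf D_0$ appended to the list of measures.*

*Proof.* In Lemma 2.2 put $z_i=e^{\delta\zeta_i}$, with $\operatorname{Re}\zeta_i=\sigma_i\tau$ and $|\operatorname{Im}\zeta_i|\le\pi/\delta$. Write $f_M\rightsquigarrow f$ if $f_M\to f$ pointwise and $|f_M|\le Ce^{C\sum|\zeta_i|}$. This relation is preserved by products.

The function $\Gamma_Q(c)=(1-Q)^{1-c}(Q)_\infty/(Q^c)_\infty$ tends to $\Gamma(c)$ as $Q\uparrow1$, for $\operatorname{Re}c>0$ [9, Section 1.10]. For $c>0$, $t\in\mathbb R$ and $Q=e^{-2\theta}$,

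$$1\le\frac{\Gamma_Q(c)^2}{|\Gamma_Q(c+\mathrm it)|^2}=\prod_{j\ge0}\Big(1+\frac{\sin^2t\theta}{\sinh^2(c+j)\theta}\Big)\le\prod_{j\ge0}\Big(1+\frac{t^2}{(c+j)^2}\Big)\le\Big(1+\frac{t^2}{c^2}\Big)e^{\pi|t|}.$$

Hence $\Gamma_Q^{\pm1}\rightsquigarrow\Gamma^{\pm1}$ on each vertical line in the right half-plane. Since $0<\tau<\eta$, every argument of $\Gamma_Q$ below lies on such a line.

*Pair factors.* With $a=(\zeta_i-\zeta_j)/T$ and $c=(2\eta-\zeta_i-\zeta_j)/T$,

$$P(z_i,z_j)=\frac{z_i-z_j}{1-Q}\cdot\frac{\Gamma_Q(c)\Gamma_Q(1-c)}{\Gamma_Q(1+a)\Gamma_Q(1-a)}.$$

The first factor tends to $a$ and is $O(|a|)$. It is bounded away from zero when $\sigma_i\ne\sigma_j$. Euler's reflection formula therefore gives

$$P(z_i,z_j)^{\sigma_i\sigma_j}\rightsquigarrow S(\zeta_i,\zeta_j)^{\sigma_i\sigma_j}.$$

*Boundary factors.* Let $\gamma_Q$ be $\gamma$ with $\Gamma_Q$ in place of $\Gamma$, and put $\kappa=\frac2k-1-\frac{2\zeta}{k\eta}$. Then

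$$g_{a_1,a_2}(z)=(1-Q)^\kappa\gamma_Q(\zeta).$$

The identity $1+x=(1-x^2)/(1-x)$ gives $g_{-b_1,-b_2}=(1+Q)^\kappa\gamma_{Q^2}/\gamma_Q$, with $\beta_i$ in place of $\alpha_i$. The limit $2^\kappa$ does not depend on the $\beta_i$, so $(g_{-1,-1}/g_{-b_1,-b_2})^{\pm1}\rightsquigarrow1$.

The last factor of $G_\pm$ equals $(1-Q)^{c-1}\Gamma_Q(c)$, with $c=1-\frac1k+\frac\zeta{k\eta}$ for $G_+$ and $c=\frac1k-\frac\zeta{k\eta}$ for $G_-$. Collecting the powers of $1-Q$, we get in all allowed cases

$$G_\pm(z)z^{\mp y}=(1-Q)^{(1-k)/2}\,e^{\pm V(\zeta)\mp\hat y\zeta}\,f_M^\pm(\zeta),\qquad f_M^\pm\rightsquigarrow e_\pm(\zeta)e^{\mp\zeta^3/3},$$

where $V(\zeta)=\log U(z)-\chi M\delta\zeta$.

*The exponent.* In both models $\pi_1=M$, $0\le\pi_j\le Mq^{j-1}$, $2\sum_j\pi_j=\chi M$ and $q\to0$. Therefore

$$V(\zeta)=\sum_j\frac{2\pi_j}j\big(\sinh j\delta\zeta-j\delta\zeta\big)\longrightarrow\frac{\zeta^3}3.$$

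For $|t|\le\pi/\delta$, keeping only $j=1$ in the sum below gives

$$\pm\operatorname{Re}V(\pm\tau+\mathrm it)=V(\tau)-\sum_j\frac{2\pi_j}j\sinh(j\delta\tau)(1-\cos j\delta t)\le C-\frac{4\tau t^2}{\pi^2}.$$

This Gaussian decay absorbs all the exponential bounds. Since $\mathrm dz/z=\delta\,\mathrm d\zeta$, we obtain the stated estimate. Dominated convergence gives

$$\delta_k^{-m}I_\sigma(y)\to\int\prod_{i<j}S(\zeta_i,\zeta_j)^{\sigma_i\sigma_j}\prod_i\mathsf m_{\bar y_i}^{\sigma_i}(\mathrm d\zeta_i).$$

*The pfaffian.* With $\vartheta_i=\sigma_i\tan\frac{\pi(\eta-\zeta_i)}T$, we have $S(\zeta_i,\zeta_j)^{\sigma_i\sigma_j}=\frac{\vartheta_j-\vartheta_i}{\vartheta_j+\vartheta_i}$. For even $m$, Schur's identity (see [17, Section 2]) states that

$$\prod_{i<j}\frac{\vartheta_j-\vartheta_i}{\vartheta_j+\vartheta_i}=\operatorname{pf}\Big[\frac{\vartheta_j-\vartheta_i}{\vartheta_j+\vartheta_i}\Big]_{i,j=1}^m.$$

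Each term of the pfaffian uses each variable once, so we may integrate entry by entry. For odd $m$ and $k=1$, first add the variable $\zeta_{m+1}=0$. This leaves the product unchanged because $S(\zeta,0)=1$. ∎

Let $\mathfrak S(\lambda)=\{\lambda_i-i:i\ge1\}$. For distinct integers $x_1,\dots,x_r$, put $\varrho(x)=\mathbb P(x_1,\dots,x_r\in\mathfrak S(\lambda))$.

**Proposition 4.2.** *Fix $r$. For a suitable $\tau>0$, and for $\hat x_i$ bounded below,*

$$\varrho(x)\le C\delta^re^{-\tau(\hat x_1+\dots+\hat x_r)}.$$

*If $\hat x_i\to\bar x_i$ with the $\bar x_i$ distinct, then $\delta^{-r}\varrho(x)\to\operatorname{pf}[A(\bar x_i,\bar x_j)]_{i,j=1}^r$.*

**The up-down case.** Okounkov's theorem on Schur measures [15, Theorems 1 and 2] states that

$$\sum_{\lambda:\ x_1,\dots,x_r\in\mathfrak S(\lambda)}s_\lambda(X)s_\lambda(Y)=H(X;Y)\det\left[\oint\!\!\oint_{|z|>|w|}\frac{e^{\Phi(z)-\Phi(w)}}{z-w}\,\frac{w^{x_j}}{z^{x_i+1}}\,\frac{\mathrm dz\,\mathrm dw}{(2\pi\mathrm i)^2}\right]_{i,j=1}^r.$$

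This is an identity of power series in the power sums. By (2.1) and analyticity, it holds almost surely for our $X,Y$, with circles in the annulus $v<|z|<1/u$.

Take expectations using Lemma 2.1, and pull the integrals out of the determinant. Then apply Cauchy's formula

$$\det\Big[\frac1{z_i-w_j}\Big]=\frac{\prod_{i<j}(z_i-z_j)(w_j-w_i)}{\prod_{i,j}(z_i-w_j)}.$$

With the variables ordered as $z_1,w_1,\dots,z_r,w_r$, the result is

$$\varrho(x)=I_{(+,-,\dots,+,-)}(x_1,x_1+1,\dots,x_r,x_r+1).$$

Since $\delta_2^2\sim\delta/T$, Proposition 4.1 and (3.1) prove Proposition 4.2 for $k=2$. ∎

**The upwards case.** Now $v=1$ and $W_2=\Delta_2$, and only the signs $+$ are available. We first interpret $I_{(+,\dots,+)}$, and then express $\varrho$ through it. If $\alpha_2>0$, we take $\tau<\alpha_2$.

*Step 1: inserting particles.* Given $y\in\mathbb Z^m$ and a partition $\nu$, form the sequence

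$$w=(y_1,\dots,y_m,\ \nu_1-m-1,\ \nu_2-m-2,\ \dots).$$

Put $s_{y;\nu}=\det[h_{w_i+j}]_{i,j=1}^D$, which is the same for all $D\ge m+\ell(\nu)$. By the Jacobi–Trudi formula, this equals $\pm s_\lambda$ if $w$ is a rearrangement of $\mathfrak S(\lambda)$, the sign being that of the rearrangement. Otherwise it is zero. Define

$$\Psi(y)=\frac1Z\sum_\nu\Delta_2(\nu)\,\mathbb E\,s_{y;\nu}(X),$$

and let $\Psi_d(y)$ be the same sum restricted to $\ell(\nu)\le2d-m$.

By Vandermonde's formula, $s_{y;\nu}(X)$ is the constant term of $\prod_{i<j\le D}(z_i-z_j)\prod_{i\le D}H(X;z_i)z_i^{-w_i-D}$. Taking the constant term in the last $D-m$ variables first gives Bernstein's formula

$$s_{y;\nu}(X)=\oint s_\nu(X_z)\prod_{i<j\le m}(z_i-z_j)\prod_{i\le m}H(X;z_i)z_i^{-y_i-m}\frac{\mathrm dz_i}{2\pi\mathrm iz_i},$$

where $p_j(X_z)=p_j(X)-\sum_{i\le m}z_i^{-j}$.

Now use $\Delta_2(\nu)=\mathbb E\,s_\nu(Y)$ and $H(X_z;Y)=H(X;Y)/\prod_iH(Y;1/z_i)$. Summing over $\nu$ yields

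$$\Psi(y)=I_{(+,\dots,+)}(y_1+m,\dots,y_m+m).\tag{4.1}$$

The estimate (2.1), applied to $X_z$ with $1<t<e^{\tau\delta}$, also shows that for fixed $M$

$$\Psi_d(y)\to\Psi(y)\quad(d\to\infty),\qquad\sup_d|\Psi_d(y)|\le C_M\,e^{-\tau\delta(y_1+\dots+y_m)}.\tag{4.2}$$

*Step 2: the boundary weight.* Put

$$(\phi(x),\psi(y))=\begin{cases}\big(a_2^{x-1},\ a_2^{-y}\big)&\text{if }\alpha_2>0,\\ \big(b_2^{(x+1)\bmod2},\ b_2^{y\bmod2}\big)&\text{if }\alpha_2=0.\end{cases}$$

Let $B$ be the antisymmetric matrix with $B(x,y)=\phi(x)\psi(y)$ for $x>y$. It is invariant under even translations. With $w_i=\lambda_i-i$ we have $\Delta_2(\lambda)=\prod_iB(w_{2i-1},w_{2i})$, because $oc(\lambda)=\sum_i(\lambda_{2i-1}-\lambda_{2i})$.

For any $w_1>w_2>\cdots$,

$$\operatorname{pf}[B(w_i,w_j)]_{i,j=1}^{2d}=\phi(w_1)\psi(w_2)\cdots\phi(w_{2d-1})\psi(w_{2d}),\tag{4.3}$$

$$\sum_{l=1}^{2d+1}(-1)^{l-1}\psi(w_l)\operatorname{pf}[B(w_i,w_j)]_{i,j\le 2d+1;\ i,j\ne l}=\psi(w_1)\phi(w_2)\cdots\psi(w_{2d+1}).\tag{4.4}$$

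Indeed, (4.3) implies (4.4) because the terms $l=2i$ and $l=2i+1$ cancel. In turn, (4.4) implies (4.3) for $d+1$ by expansion along the first row.

*Step 3: expansion in matchings.* Let $d$ be large and $\ell(\lambda)\le2d$. By (4.3), $\Delta_2(\lambda)s_\lambda$ is a sum over the perfect matchings of the first $2d$ points of $\mathfrak S(\lambda)$. The term of a matching is the product of $B$ over its pairs, times the Jacobi–Trudi determinant with the points listed pair by pair.

Suppose $x_1,\dots,x_r\in\mathfrak S(\lambda)$, and list first the pairs that meet these points. They are described by a partial matching $\mathcal M$ of $\{1,\dots,r\}$, together with a partner $y_l$ of $x_l$ for each unmatched $l$. These pairs cover an even number $m$ of points. Write the remaining points as $\nu_j-m-j$. By (4.3), summing over their matchings produces $\Delta_2(\nu)$. Hence

$$\mathbb P\big(x_1,\dots,x_r\in\mathfrak S(\lambda),\ \ell(\lambda)\le2d\big)=\sum_{\mathcal M}\prod_{\{i<j\}\in\mathcal M}B(x_i,x_j)\sum_{(y_l)}\prod_{l\notin\mathcal M}B(x_l,y_l)\,\Psi_d(\mathbf y),\tag{4.5}$$

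where $\mathbf y$ lists the pairs $(x_i,x_j)$ and $(x_l,y_l)$. Each $y_l$ may range over all of $\mathbb Z$, since the additional terms vanish.

If $\alpha_2>0$, put $B'=B$. Since $\tau<\alpha_2$, (4.2) allows us to let $d\to\infty$ in (4.5).

If $\alpha_2=0$, split $B(x,y)=B'(x,y)+\phi(x)\psi(y)$. Then $B'$ is bounded and vanishes for $y<x$. For even $m$, merging $y$ with the points of $\nu$ and applying (4.4) gives

$$\sum_y\psi(y)\Psi_d(y_1,\dots,y_{m-1},y)=\Psi_d(y_1,\dots,y_{m-1}).$$

Summing two arguments against $\psi$ gives zero by antisymmetry. We record this by adding a site $\star$, with

$$B'(x,\star)=\phi(x),\qquad\Psi(y_1,\dots,y_{m-1},\star)=\Psi(y_1,\dots,y_{m-1}).$$

We extend $\Psi$ antisymmetrically, so it vanishes if $\star$ occurs twice. The remaining sums run over $y_l\ge x_l$, and (4.2) again allows $d\to\infty$.

In both cases we have proved that

$$\varrho(x)=\sum_{\mathcal M}\prod_{\{i<j\}\in\mathcal M}B(x_i,x_j)\sum_{(y_l)}\prod_{l\notin\mathcal M}B'(x_l,y_l)\,\Psi(\mathbf y),\tag{4.6}$$

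where $y_l=\star$ is allowed when $\alpha_2=0$.

*Step 4: the limit.* Put $\mathsf m_\star^+=\mathsf D_0$. By (4.1) and Proposition 4.1, $\Psi(\mathbf y)$ is bounded by $C$ times one factor $\delta e^{-\tau\hat y}$ for each integer argument $y$. After division by these powers of $\delta$, it converges to the pfaffian of the pairings of the corresponding measures $\mathsf m^+$.

We have $|B|\le1$ and $B(x_i,x_j)\to\mathcal E(\bar x_i,\bar x_j)$. The sum over $y_l$ is a Riemann sum for an integral against

$$\mathsf b_{\bar x_l}(\mathrm d\bar y)=\begin{cases}\mathcal E(\bar x_l,\bar y)\,\mathrm d\bar y&\text{if }\alpha_2>0,\\ \mathsf D_\star-2\cdot\mathbf 1_{\bar y>\bar x_l}\,\mathrm d\bar y&\text{if }\alpha_2=0.\end{cases}$$

Its terms with integer $y_l$ are dominated by $C\delta e^{-\alpha_2|\hat x_l-\hat y_l|-\tau\hat y_l}$ in the first case, and by $C\delta e^{-\tau\hat y_l}\mathbf 1_{y_l\ge x_l}$ in the second. This proves the bound in Proposition 4.2 and justifies passing to the limit in (4.6).

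For $\operatorname{Re}\zeta=\tau$, integrating $e^{-\bar y\zeta}$ against the continuous part of $\mathsf b_{\bar x}$ gives $\frac{2\zeta}{\alpha_2^2-\zeta^2}e^{-\bar x\zeta}$ in both cases. Hence

$$\int\mathsf m_{\bar y}^+\,\mathsf b_{\bar x}(\mathrm d\bar y)=\mathsf m_{\bar x}^2,$$

with $\mathsf m^2$ as in Lemma 3.1. By multilinearity of the pfaffian,

$$\delta^{-r}\varrho(x)\to\sum_{\mathcal M}\prod_{\{i<j\}\in\mathcal M}\mathcal E(\bar x_i,\bar x_j)\,\operatorname{pf}\big[\langle\mathsf m,\mathsf m'\rangle\big].$$

Here $\mathsf m,\mathsf m'$ run through the list made of $(\mathsf m^1_{\bar x_i},\mathsf m^1_{\bar x_j})$ for $\{i<j\}\in\mathcal M$ and $(\mathsf m^1_{\bar x_l},\mathsf m^2_{\bar x_l})$ for $l\notin\mathcal M$.

This is the expansion of the pfaffian of (3.3) in the terms $-\mathcal E(\bar x_i,\bar x_j)$. Indeed, selecting such a term extracts the second and fourth indices from the two blocks $i$ and $j$. That costs a sign $-1$, which cancels the minus sign. Proposition 4.2 follows for $k=1$. ∎

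**Conclusion.** Put

$$N=\Big\lfloor\chi M+M^{1/3}\Big(s+\frac1{k\eta}\log\frac{M^{1/3}}{k\eta}\Big)\Big\rfloor,\qquad\mathcal N=\#\{i:\lambda_i-i\ge N\}.$$

The event in Theorems 1.1 and 1.2 is $\{\lambda_1\le N\}=\{\mathcal N=0\}$. Since $1-Q\sim2k\eta\delta$, we have $\hat N\to s'$. For each fixed $r$, Proposition 4.2 and dominated convergence give

$$\mathbb E\binom{\mathcal N}r=\frac1{r!}\sum_{\substack{x_1,\dots,x_r\ge N\\\text{distinct}}}\varrho(x)\longrightarrow\mathcal F_r.$$

Bonferroni's inequalities state that, for every $R\ge1$,

$$\Big|\,\mathbb P(\mathcal N=0)-\sum_{r<R}(-1)^r\,\mathbb E\binom{\mathcal N}r\Big|\le\mathbb E\binom{\mathcal N}R.$$

Let $M\to\infty$, and then let $R\to\infty$. The series (3.2) converges absolutely by Lemma 3.1, so $\mathbb P(\mathcal N=0)\to F^{k;\alpha_1,\alpha_2;\eta}(s)$. This proves Theorems 1.1 and 1.2. ∎
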